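\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\al{\alpha}
\def\de{\delta}
\def\eps{\epsilon}
\def\ka{\kappa}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Si{\Sigma}
\def\fa{\mathfrak a}
\def\fp{\mathfrak p}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\Cone{\operatorname{Cone}}
\def\ad{\operatorname{ad}}
\def\area{\operatorname{area}}

\title{Cocompact lattices of rank two fail the\\
falsification by fellow traveller property}
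\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that a cocompact lattice in a simple Lie group of real rank two,
such as $SL(3,\R)$, has no finite generating set with the falsification by
fellow traveller property. More generally, it does not act geometrically on
any locally finite graph with this property. As an application, such
lattices are not weakly modular groups. The proof shows that the geodesics
of such a graph would run along a set of maximal flats of positive measure,
and that they could then be bent into geodesics which are too long.
\end{abstract}

\tableofcontents

\section{Introduction}

In a hyperbolic graph, a path which is not geodesic can be shortened without
moving it far. Cannon \cite{Cannon} used this to show that cocompact groups
of isometries of hyperbolic space have finitely many cone types and rational
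growth. Neumann and Shapiro \cite{NS} isolated the mechanism as the
{\em falsification by fellow traveller property}, or FFTP: There is a
constant $k$ such that every non-geodesic edge path is $k$-fellow travelled
by a shorter edge path with the same endpoints. For Cayley graphs, the FFTP
implies that the language of all geodesics is regular and that the growth
series is rational \cite{NS}.

The property depends on the generating set, and the basic problem is to
decide which groups have it for {\em some} finite generating set.
Hyperbolicity is far from necessary. The known examples include virtually
abelian groups and geometrically finite hyperbolic groups \cite{NS}, Coxeter
groups \cite{Noskov}, Garside groups \cite{Holt}, Artin groups of large type
\cite{HR} and Dyer groups \cite{Howarth}. The theory extends to groups
acting on graphs \cite{Antolin}, where it covers all weakly modular graphs
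\cite{CCG}. Among these are products of trees and the 1-skeleta of
$\tilde A_2$-buildings. Thus cocompact lattices in rank one Lie groups, in
products of trees and in $SL(3,\mathbb Q_p)$ all act geometrically on graphs
with the FFTP. To our knowledge, the problem had not been decided for a
single cocompact lattice in a {\em real} simple Lie group of higher rank.

The purpose of this paper is to decide it for all such lattices in rank two.
An action on a graph is called {\em geometric} if it is an action by
automorphisms with finite vertex stabilizers and finitely many orbits of
vertices.

\begin{thm}[No FFTP in rank two]
\label{thm:main}
Let $G$ be a connected simple Lie group with finite center and real rank
two, and let $\Ga<G$ be a cocompact lattice. Then $\Ga$ does not act
geometrically on any connected locally finite graph with the FFTP.
\end{thm}

This applies, for instance, to $SL(3,\R)$, $SL(3,\mathbb C)$, $Sp(4,\R)$,
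the split group $G_2$, and to $SO_0(2,n)$ and $SU(2,n)$ for $n\geq3$.
A group acts geometrically on the Cayley graphs of its finite index
overgroups, so we obtain:

\begin{cor}
A group which contains $\Ga$ with finite index fails the FFTP for every
finite symmetric generating set. In particular, this holds for the
fundamental group of any closed manifold covered by an irreducible symmetric
space of noncompact type and rank two.
\end{cor}

Chalopin, Chepoi and Giocanti \cite[\S6]{CCG} proved that weakly modular
graphs and graphs with convex balls have the FFTP. Hence:

\begin{cor}
The lattice $\Ga$ does not act geometrically on a locally finite weakly
modular graph, or on a locally finite graph with convex balls.
\end{cor}

Weakly modular graphs \cite{CCHO} are a common generalization of median
graphs, Helly graphs and the 1-skeleta of systolic complexes. The median
case of the corollary is known, see e.g.\ \cite{Haettel}.

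The standard way of excluding the FFTP for all generating sets at once is
through its consequences: a quadratic isoperimetric inequality, type $F_3$
and almost convexity \cite{Elder1}. The first two hold for $\Ga$, since it
is a CAT(0) group, and we do not know whether the third one does. Elder
showed that Wise's CAT(0) group fails the FFTP for its standard generating
set, see \cite{Elder2}. Our obstruction is of a different, dynamical nature.

\medskip
{\bf Strategy of the proof.}
Suppose that $\Ga$ acts geometrically on a graph $Z$. We regard the graph
metric as a perturbation of the metric of the symmetric space $X$ of $G$.
Along a {\em typical} maximal flat, it is asymptotic to a norm $N$. The
geodesics of $Z$ are quasigeodesics in $X$, but in higher rank this does not
keep them near flats.

The first half of the argument shows that, if $Z$ has the FFTP, then many
geodesics do come close to flats. The FFTP lets us drag the endpoint of a
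geodesic while moving the whole geodesic at bounded speed. Dragging the
endpoint around a large square in a flat, we sweep out a Lipschitz surface
whose projection to the flat covers a large part of the square. Far from the
flat, the projection contracts area. So the surface must be close to the
flat over a definite fraction of the square (Proposition~\ref{prop:cover}).
Averaging over all flats, we obtain a stationary random geodesic which
follows an {\em absolutely continuous} random flat. We call the measure
which encodes it a {\em circulation} (Theorem~\ref{thm:exist}).

The second half shows that circulations do not exist
(Theorem~\ref{thm:nonexist}). Absolute continuity allows us to rotate the
flat slightly from time to time, and to continue along a geodesic which
follows the rotated flat. Since we only do this when the cone types match,
the resulting path in $Z$ is still a geodesic. Its length per step is
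unchanged, but in $X$ it now has corners and makes less progress. We choose
all rotations to commute with a one-parameter subgroup of $G$. This is
possible because the rank is larger than one. Translating the bent path by
this subgroup moves it a bounded distance into a typical environment, where
distances are given by $N$ and the corners can be cut. This produces a
shortcut for a geodesic, which is absurd.

\medskip
{\bf Organization of the paper.}
Section~\ref{sec:prelim} collects the facts which we need about symmetric
spaces, ergodic theory and the FFTP. In section~\ref{sec:norm} we introduce
the norm $N$. The covering property of geodesics is established in
section~\ref{sec:cover}. In section~\ref{sec:circ} we construct circulations
and the associated random geodesics. In section~\ref{sec:bend} we bend these
geodesics and prove Theorem~\ref{thm:main}.

\begin{rem}
Several ingredients are classical. The finiteness of cone types goes back to
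\cite{Cannon,NS}, see \cite{Antolin} for graphs. The norm $N$ is the time
constant of stationary first passage percolation, cf.\
\cite{Kingman,Bjorklund}. That projections to maximal flats contract volume
is an observation of Mostow \cite{Mostow}, and combining it with a degree
argument is familiar from the study of quasiflats, cf.\ \cite{EF,KL}.
Circulations are discrete relatives of Ma\~n\'e's holonomic measures
\cite{Mane}. Passing to a parallel orbit by means of a commuting flow is a
form of the ``higher rank trick'' of Katok and Spatzier \cite{KS}.
\end{rem}

\begin{rem}
We use twice that the rank is {\em exactly} two: A one-parameter family of
geodesics has the dimension of a maximal flat, and Lemma~\ref{lem:strict} is
a statement about planar norms. That lemma also needs the root system to be
irreducible. We make no claim about rank at least three, or about
irreducible lattices in products. Moreover, the FFTP is strictly stronger
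than regularity of the language of geodesics \cite{Elder3}, and we do not
decide whether $\Ga$ can have the latter property.
\end{rem}

\section{Preliminaries}
\label{sec:prelim}

Throughout the paper, $G$ and $\Ga$ are as in Theorem~\ref{thm:main}, and
$Z$ is a connected locally finite graph with a geometric action of $\Ga$.
The FFTP will be assumed only where this is stated. The letters $C$ and $c$
denote positive constants which may change from line to line.

\subsection{Symmetric spaces of rank two}
\label{sec:symm}

We refer to \cite{Helgason} for the structure theory. Let
$\mathfrak g=\mathfrak k\oplus\fp$ be a Cartan decomposition with involution
$\theta$, let $K<G$ be the corresponding maximal compact subgroup, and let
$X=G/K$ be the symmetric space, with metric $d_X$ and base point $o=K$. We
fix a maximal abelian subspace $\fa\subset\fp$. It is a euclidean plane with
norm $\|\cdot\|$. For $g\in G$, the map $v\mapsto ge^vo$ identifies $\fa$
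isometrically with a maximal flat $F_g\subset X$.

The restricted root system has type $A_2$, $B_2$, $BC_2$ or $G_2$. Given a
root $\al$, let $u_\al\in\fa$ be the unit vector orthogonal to $\ker\al$
with $\al(u_\al)>0$. We decompose vectors $v\in\fa$ as
$$v=v'+r(v)u_\al,\qquad v'\in\ker\al,\quad r(v)\in\R,$$
and define the open convex sector
$$U_\al=\{v\in\fa:\ \|v'\|<r(v)\}.$$
Adjacent root directions make an angle of at most $\pi/3$. Therefore the
sectors $U_\al$ cover $\fa-\{0\}$.

Choose a nonzero vector $\xi_\al$ in the root space of $\al$. The vectors
$\xi_\al$, $\theta\xi_\al$ and $u_\al$ span a copy of
$\mathfrak{sl}(2,\R)$. Let $G_\al<G$ be the corresponding connected
subgroup. It {\em commutes} with $\exp(\ker\al)$. The orbit $G_\al o$ is a
totally geodesic plane of constant negative curvature containing the
geodesic $e^{\R u_\al}o$, and the one-parameter subgroup
$K_\al=\exp\R(\xi_\al+\theta\xi_\al)<K$ acts on it by the rotations about
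$o$. Every $b\in G_\al$ can be written as
\begin{equation}
\label{eq:kak}
b=k_1e^{ru_\al}k_2,\qquad k_1,k_2\in K_\al,\quad r=d_X(o,bo).
\end{equation}

\begin{lem}[Cutting corners]
\label{lem:corner}
Let $\ka\in K_\al$ rotate the plane $G_\al o$ by an angle in $(0,\pi)$.
Then there is $\de\in(0,1]$ with the following property. If
$r_0,\dots,r_{n-1}\geq1$ and $\ka_0,\dots,\ka_{n-1}\in\{1,\ka,\ka^{-1}\}$,
then $b=e^{r_0u_\al}\ka_0\cdots e^{r_{n-1}u_\al}\ka_{n-1}$ satisfies
$$d_X(o,bo)\leq\sum_{i<n}r_i-\de\cdot\#\{i\leq n-2:\ \ka_i\neq1\}.$$
\end{lem}
\begin{proof}
The partial products applied to $o$ are the vertices of a broken geodesic
from $o$ to $bo$ with side lengths $r_i$. At the interior vertices with
$\ka_i\neq1$, it turns by the given angle. At each of them, replace the two
adjacent segments of length $\frac12$ by the chord. This saves
$\de=1-d_X(e^{-u_\al/2}o,\ka e^{u_\al/2}o)>0$.
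\end{proof}

\subsection{Ergodic theory}
\label{sec:erg}

Let $Y=\Ga\backslash G$. This is a compact space with a right
$G$-invariant probability measure $m$. By Moore's theorem \cite{Moore},
right translation by $e^v$ is ergodic on $(Y,m)$ for every nonzero
$v\in\fa$. Hence, for a fixed nonzero $H\in\fa$, almost every $y\in Y$ is
{\em $H$-generic}, that is,
\begin{equation}
\label{eq:generic}
\lim_{S\to\infty}\frac1S\int_0^Sf(ye^{sH})\,ds=\int_Yf\,dm
\qquad\hbox{for {\em all} continuous }f:Y\to\R.
\end{equation}

Besides the ergodic theorems of Birkhoff and Kingman, we use two standard
facts. The first is Kac's lemma. For an invertible transformation $T$
preserving a probability measure, the first return map to a set $B$ of
positive measure preserves the measure restricted to $B$. If $\nu$ is the
return time and $f\geq0$, then $\int_B\sum_{i<\nu}f\circ T^i\leq\int f$.

The second fact is that a shift invariant event of a stationary Markov chain
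agrees almost surely with an event which depends only on the initial state.
Indeed, the conditional probability of the event given the history up to
time $n$ is a fixed function of the $n$-th state. It converges in $L^1$ to
the indicator function of the event, and by stationarity the $L^1$-distance
does not depend on $n$.

\subsection{Cones and the FFTP}

We denote by $d$ the path metric on the vertex set of $Z$. Geodesics
$Q$ in $Z$ are parametrized by $t=0,1,2,\dots$ and remain at their endpoint
once they have reached it. Finite subgroups of $\Ga$ have fixed points in
$X$, so there is an equivariant map $z\mapsto\bar z$ from the vertices of
$Z$ to $X$. We fix one. By the \v Svarc--Milnor lemma, it is a Lipschitz
quasiisometry. Let $L$ be a Lipschitz constant which is so large that the
image is $L$-dense.

For vertices $p$ and $z$ we put
$$\Cone(p,z)=\{x:\ d(p,x)=d(p,z)+d(z,x)\}.$$
A {\em pointed cone} is a pair $(z,\cC)$ such that $\cC=\Cone(p,z)$ for some
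$p$. The pointed cones form a countable $\Ga$-set $\cP$. The triangle
inequality yields
\begin{equation}
\label{eq:cone}
z'\in\Cone(p,z)\quad\Longrightarrow\quad
\Cone(p,z')=\Cone(p,z)\cap\Cone(z,z').
\end{equation}

We will use the FFTP only in the following weak form, with an integer
$k\geq1$: For every non-geodesic edge path there is a shorter edge path with
the same endpoints, such that each vertex of the first path is within
distance $k$ of a vertex of the second. We recall the proofs of two
well-known consequences.

\begin{lem}[Finitely many cone types]
\label{lem:types}
If $Z$ has the FFTP, then $\Ga$ has finitely many orbits in $\cP$.
\end{lem}
\begin{proof}
We claim that $x\notin\Cone(p,z)$ if and only if there is a vertex $z'$ with
$d(z,z')\leq k$ and
$$\bigl(d(p,z')-d(p,z)\bigr)+d(z',x)<d(z,x).$$
The condition is sufficient by the triangle inequality. For necessity, apply
the FFTP to a geodesic from $p$ to $z$ followed by a geodesic from $z$ to
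$x$. Thus $\Cone(p,z)$ is determined by $z$ and the restriction of
$d(p,\cdot)-d(p,z)$ to the $k$-ball around $z$. For given $z$, there are
only finitely many such functions.
\end{proof}

\begin{lem}[Dragging the endpoint]
\label{lem:drag}
Suppose that $Z$ has the FFTP. Let $Q$ be a geodesic from $p$ to $q$, and
let $q'$ be adjacent to $q$. Then there is a geodesic $Q'$ from $p$ to $q'$
with $d(Q(t),Q'(t))\leq4k$ for all $t$.
\end{lem}
\begin{proof}
The path $Q$ followed by the edge $qq'$ has length at most $d(p,q')+2$.
After shortening it at most twice, we obtain a geodesic $Q'$. For
$t\leq d(p,q)$ there is $t'\leq d(p,q')$ with $d(Q(t),Q'(t'))\leq2k$.
Comparing distances from $p$ gives $|t-t'|\leq2k$, and the estimate follows.
For $t>d(p,q)$, we have $Q(t)=q$ and $Q'(t)=q'$.
\end{proof}

\section{The typical distance along flats}
\label{sec:norm}

\subsection{Averaging the graph metric}

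We first transfer the graph metric to $X$. Normalizing the functions
$\max(0,L+1-d_X(\cdot,\bar z))$, we obtain an equivariant continuous
partition of unity $(\psi_z)$ on $X$, indexed by the vertices of $Z$. Put
$$D(x,x')=\sup_{z'}\Bigl|\sum_z\bigl(\psi_z(x)-\psi_z(x')\bigr)d(z,z')\Bigr|.$$
This is a continuous $\Ga$-invariant pseudo-metric on $X$. For every $R$
there is a constant $C_R$ such that
\begin{equation}
\label{eq:Dd}
d_X(x,\bar z),\,d_X(x',\bar z')\leq R\quad\Longrightarrow\quad
|D(x,x')-d(z,z')|\leq C_R .
\end{equation}
For $y=\Ga g\in Y$ and $h\in G$, we define
$$D_h(y)=D(go,gho)\qquad\hbox{and}\qquad\Phi(h)=\int_YD_h\,dm.$$
The functions $D_h$ are continuous and satisfy
\begin{equation}
\label{eq:sub}
D_{hh'}(y)\leq D_h(y)+D_{h'}(yh),\qquad
c\,d_X(o,ho)-C\leq D_h(y)\leq C\,d_X(o,ho)+C.
\end{equation}
Since $m$ is $G$-invariant, $\Phi$ is subadditive, is bi-$K$-invariant, and
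satisfies $\Phi(h^{-1})=\Phi(h)$. It follows that
$$N(v)=\lim_{t\to+\infty}\frac{\Phi(e^{tv})}{t}$$
defines a {\em norm} on $\fa$ which is invariant under the Weyl group.

\begin{lem}[Typical distance]
\label{lem:shape}
As $v\to\infty$ in $\fa$, the following holds.

(i) $\Phi(e^v)=N(v)+o(\|v\|)$.

(ii) For $m$-almost every $y$, we have $D_{e^v}(y)=N(v)+o(\|v\|)$.
\end{lem}
\begin{proof}
Fix a countable dense set of unit vectors. For each $v_0$ in this set,
Kingman's subadditive ergodic theorem \cite{Kingman} and the ergodicity of
$e^{v_0}$ show that $\frac1nD_{e^{nv_0}}(y)\to N(v_0)$ for almost every $y$.
By (\ref{eq:sub}),
$$|D_{e^v}(y)-D_{e^w}(y)|\leq C\|v-w\|+C\qquad(v,w\in\fa).$$
Given $\eps>0$, finitely many of the vectors $v_0$ suffice to approximate
every $v\in\fa$ up to an error $\eps\|v\|+1$ by an integer multiple $nv_0$.
This yields (ii). The same approximation applied to $\Phi$ yields (i).
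\end{proof}

\subsection{The norm on a root sector}

The unit ball of $N$ may be a polygon, so shortening one component of a
vector need not decrease its norm. Within the sectors $U_\al$, it does.

\begin{lem}[Strict monotonicity]
\label{lem:strict}
Let $\al$ be a root.

(i) For $v'\in\ker\al$, the function $r\mapsto N(v'+ru_\al)$ is
nondecreasing on $[0,+\infty)$.

(ii) If $v\in U_\al$ and $0<t\leq r(v)$, then $N(v-tu_\al)<N(v)$.
\end{lem}
\begin{proof}
The function in (i) is convex. It is even, because $N$ is invariant under
the reflection in $\ker\al$. This proves (i). By convexity, (ii) follows
once we know that $N(v')<N(v)$.

The group generated by the Weyl group and $-\mathrm{id}$ preserves $N$ and
contains a rotation of order four or six. The convex hull of the orbit of
$v$ therefore contains the disk of radius $\|v\|/\sqrt2$ around the origin.
Hence $N(v')\leq\sqrt2\,\frac{\|v'\|}{\|v\|}N(v)$. For $v\in U_\al$ we have
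$\|v\|^2>2\|v'\|^2$, and the assertion follows.
\end{proof}

\section{Geodesics near flats}
\label{sec:cover}

\subsection{Contraction of area}

Let $\pi_g:X\to F_g\cong\fa$ denote the nearest point projection. It is
smooth and 1-Lipschitz. The following estimate is a version of a lemma of
Mostow \cite{Mostow}.

\begin{lem}[Contraction estimate]
\label{lem:contract}
There is a constant $C$ such that, at points with distance at least $R>0$
from $F_g$, the differential of $\pi_g$ multiplies the area of every tangent
2-plane by at most $CR^{-1/2}$.
\end{lem}
\begin{proof}
We may assume that $g=1$. Let $\fa^\perp$ be the orthogonal complement of
$\fa$ in $\fp$. The normal exponential map $(v,\xi)\mapsto e^ve^\xi o$ is a
diffeomorphism $\fa\times\fa^\perp\to X$. The point $e^ve^\xi o$ projects to
$e^vo$ and has distance $\|\xi\|$ from the flat. It suffices to consider the
points $e^\xi o$ with $\|\xi\|\geq R$.

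Let $T_\xi$ be the nonnegative square root of the symmetric operator
$(\ad\xi)^2|_\fp$. For $H\in\fa$ and $\eta\in\fa^\perp$, the initial
velocity of the curve $s\mapsto e^{sH}e^{\xi+s\eta}o$, translated to $o$ by
$e^{-\xi}$, is
$$w=\cosh(T_\xi)H+\frac{\sinh T_\xi}{T_\xi}\,\eta.$$
The differential of the projection sends this velocity to $H$. We apply the
operator $T_\xi/\sinh T_\xi$, which has norm at most one, and take the inner
product with $H$. Since $\eta\perp H$, we get
$$\langle T_\xi\coth(T_\xi)H,H\rangle\leq\|w\|\,\|H\|.$$
As $t\coth t\geq\max(1,t)$, a vector with $\|w\|\leq1$ is sent to a vector
$H$ with
$$\|H\|\leq1\qquad\hbox{and}\qquad\langle T_\xi H,H\rangle\leq1.$$

The nonnegative quadratic form $H\mapsto\langle T_\xi H,H\rangle$ on $\fa$
does not vanish identically. Otherwise $[\xi,\fa]=0$, contradicting the
maximality of $\fa$. The form depends continuously on $\xi$ and is
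homogeneous of degree one in $\xi$, so its largest eigenvalue is at least
$c\|\xi\|$. The image of the unit ball thus lies in a rectangle with sides
$2$ and $2(cR)^{-1/2}$.
\end{proof}

\subsection{Fans of geodesics}

We choose an orthonormal basis to identify $\fa$ with $\R^2$, and we put
$\Si_n=[-n,n]^2$.

\begin{prop}[Covering property]
\label{prop:cover}
Suppose that $Z$ has the FFTP. Then there are constants $R,c,C>0$ such that,
for all sufficiently large integers $n$ and all $g\in G$, there exist

(i) geodesics $Q_0,\dots,Q_J$ in $Z$ with a common initial vertex $p$, where
$J\leq Cn$ and each $Q_j$ has length at most $Cn$, and

(ii) at least $cn^2$ triples $(v,j,t)$, where $v\in\Z^2\cap\Si_n$ and $t$ is
an integer between $0$ and the length of $Q_j$,

\noindent
such that the points $v$ are pairwise distinct, the pairs $(j,t)$ are
pairwise distinct, and
$$d_X\bigl(ge^vo,\overline{Q_j(t)}\bigr)\leq R.$$
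\end{prop}
\begin{proof}
All constants below are independent of $n$ and $g$.

{\em The surface.}
Choose $p$ with $d_X(\bar p,go)\leq L$. Approximate the integer points on
$\partial\Si_{2n}\subset F_g$ by vertices of $Z$, and join consecutive
vertices by geodesics. We obtain a closed edge path of length $O(n)$. Its
image in $X$, with edges mapped to geodesic segments, fellow travels
$\partial\Si_{2n}$. For large $n$, the projection of this loop to $F_g$
therefore winds once around every point of $\Si_n$.

We traverse the closed path $M$ times, where the constant $M$ will be chosen
below. Let $q_0,\dots,q_J=q_0$ be the resulting sequence of vertices. By
Lemma~\ref{lem:drag}, there are geodesics $Q_j$ from $p$ to $q_j$ with
$d(Q_j(t),Q_{j+1}(t))\leq4k$ for all $j$ and $t$. Their lengths are bounded
by an integer $T=O(n)$ which does not depend on $M$. Note that $Q_J$ need
not be equal to $Q_0$.

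Define $f:[0,J]\times[0,T]\to X$ at the integer points by
$f(j,t)=\overline{Q_j(t)}$. Extend $f$ by geodesic interpolation, first in
$t$ and then in $j$. Since the distance function of $X$ is convex, $f$ is
$\La$-Lipschitz with a constant $\La$ depending only on $k$ and $L$.

{\em Its projection is large.}
The map $\pi_g\circ f$ is constant on the side $t=0$ of the rectangle. On
the side $t=T$, it is a loop which winds $M$ times around every point of
$\Si_n$. The two remaining sides together give a closed curve $\beta$ of
length at most $2\La T\leq C_1n$, where $C_1$ does not depend on $M$. We now
fix an integer $M\geq C_1$.

For $a\in\R$, consider the number of parameter values at which $\beta$ meets
the horizontal line of height $a$. The integral of this number over $a$ is
at most the length of $\beta$. So it is smaller than $M$ for a set of
heights $a\in[-n,n]$ of measure at least $n$. Let $v\in\Si_n$ be a point at
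such a height. Then either $v$ lies on $\beta$, or the winding number of
$\beta$ around $v$ has absolute value less than $M$. In the latter case, the
restriction of $\pi_g\circ f$ to the boundary of the rectangle has nonzero
winding number around $v$. In both cases $v$ lies in the image of
$\pi_g\circ f$. Hence this image covers a subset of $\Si_n$ with area at
least $2n^2$.

{\em The distant part contributes little.}
By Lemma~\ref{lem:contract} and the area formula, the set of parameters with
$d_X(f(j,t),F_g)\geq R_0$ is mapped by $\pi_g\circ f$ to a set of area at
most $CR_0^{-1/2}\La^2JT$. Since $JT=O(n^2)$, we can fix $R_0$ so that this
is at most $n^2$. Then the points of $\Si_n\subset F_g$ within distance
$R_0$ of the image of $f$ form a set of area at least $n^2$.

This set meets at least $n^2$ of the unit squares centered at the points of
$\Z^2\cap\Si_n$. For the center $v$ of each of these squares, choose
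integers $j,t$ with $d_X(ge^vo,f(j,t))\leq R:=R_0+1+\La$. We may assume that
$t$ does not exceed the length of $Q_j$. A pair $(j,t)$ is chosen for at
most $(4R+1)^2$ points $v$, and we keep only one of them.
\end{proof}

\section{Circulations and random geodesics}
\label{sec:circ}

\subsection{States and steps}

We fix a radius $R>0$. A {\em state} is a triple $(g,z,\cC)$ with $g\in G$,
$(z,\cC)\in\cP$ and $d_X(go,\bar z)\leq R$. One should think of a geodesic
which has arrived at the vertex $z$ and is following the flat $F_g$, with
$\cC$ recording how it can be continued.

A {\em step} is a state $(g,z,\cC)$ together with a vector $v\in\fa$ and a
vertex $z'\in\cC-\{z\}$ such that $d_X(ge^vo,\bar z')\leq R$. Its
{\em initial state} is $(g,z,\cC)$, and its {\em terminal state} is
$$\bigl(ge^v,\,z',\,\cC\cap\Cone(z,z')\bigr).$$
This is a state by (\ref{eq:cone}). We call $\ell=d(z,z')\geq1$ the
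{\em length} and $v$ the {\em displacement} of the step. They satisfy
\begin{equation}
\label{eq:vl}
\|v\|\leq L\ell+2R.
\end{equation}

The group $\Ga$ acts freely on states and on steps, since it acts freely on
$G$. Let $\cS$ and $\cT$ denote the respective quotient spaces. Passing to
the initial and the terminal state defines continuous maps
$\partial_-,\partial_+:\cT\to\cS$. The space $\cS$ is a closed subset of the
covering space $\Ga\backslash(G\times\cP)$ of $Y$. We lift $m$ to a right
$G$-invariant measure $\hat m$ on this covering space. The right action of
$K$ preserves $\cS$, because it does not move the point $go$.

\begin{dfn}[Circulation]
A {\em circulation} is a nonzero finite Borel measure $\tau$ on $\cT$ such
that

(i) $\int\ell\,d\tau<\infty$,

(ii) $(\partial_-)_*\tau=(\partial_+)_*\tau=:\si$, and

(iii) the image of $\si$ in $Y$ is absolutely continuous with respect to
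$m$.
\end{dfn}

Condition (iii) is equivalent to $\si\ll\hat m$. By (\ref{eq:vl}), the
displacement is $\tau$-integrable.

\begin{thm}[Existence of circulations]
\label{thm:exist}
If $Z$ has the FFTP, then a circulation exists for some radius $R$.
\end{thm}
\begin{proof}
We take $R$ from Proposition~\ref{prop:cover}. By Lemma~\ref{lem:types}, the
space $\cS$ is compact. By (\ref{eq:vl}) and the local finiteness of $Z$, so
are the subsets $\{\ell\leq\ell_0\}\subset\cT$.

Fix a large $n$. For each $g$ in a Borel fundamental domain $\mathcal F$ for
$\Ga$ in $G$, we choose geodesics and triples as in the proposition. There
are countably many possible configurations, and each is admissible for a
closed set of elements $g$. So the choice can be made measurably.

To a triple $(v,j,t)$ we assign the state
$\bigl(ge^v,Q_j(t),\Cone(p,Q_j(t))\bigr)$. For each $j$, we order the
triples with second entry $j$ by their third entry. By (\ref{eq:cone}),
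consecutive triples define a step from the first state to the second. In
this way, we associate to $g$ at least $cn^2-(J+1)$ steps, with total length
$O(n^2)$. Every $v\in\Z^2\cap\Si_n$ occurs in the initial state of at most
one of them. The lists of initial and of terminal states agree up to $J+1$
entries each.

Let $\tau_n$ be $n^{-2}$ times the sum of the Dirac measures of these steps
in $\cT$, averaged over $g\in\mathcal F$ with respect to normalized Haar
measure. For large $n$, we then have
$$\tau_n(\cT)\geq c/2,\qquad\int\ell\,d\tau_n\leq C,\qquad
\|(\partial_-)_*\tau_n-(\partial_+)_*\tau_n\|\leq C/n,$$
where the last norm is the total variation. Since $m$ is invariant under
every $e^v$, the image of $(\partial_-)_*\tau_n$ in $Y$ is at most
$n^{-2}(2n+1)^2m\leq9m$.

The bound on $\int\ell\,d\tau_n$ shows that the sequence $(\tau_n)$ is
bounded and tight. Any weak sublimit is a circulation.
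\end{proof}

From now on, we do not use the FFTP anymore.

\subsection{The random geodesic of a circulation}
\label{sec:chain}

Let $\tau$ be a circulation, normalized to be a probability measure. A
{\em turning rule} assigns measurably to each $s\in\cS$ a probability
distribution on $K$, such that the following holds: If $s$ has law $\si$ and
$\ka\in K$ is drawn from the distribution assigned to $s$, then $s\ka$ again
has law $\si$. The {\em trivial} rule always chooses $\ka=1$.

A turning rule defines a stationary Markov chain $(s_i)_{i\geq0}$ on $\cS$.
The state $s_0$ has law $\si$. Given $s_i$, we draw a step $\eta_i$ from the
conditional distribution of $\tau$ on $\partial_-^{-1}(s_i)$. Then we draw
$\ka_i$ by applying the rule to $\partial_+\eta_i$, and we put
$s_{i+1}=(\partial_+\eta_i)\ka_i$. Each $\eta_i$ has law $\tau$. We denote
its length by $\ell_i$ and its displacement by $v_i$.

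After lifting $s_0$, the chain lifts uniquely to a sequence of states
$(g_i,z_i,\cC_i)$. It satisfies
$$g_{i+1}=g_ie^{v_i}\ka_i.$$
The next observation is the reason for recording cones.

\begin{lem}[The chain is geodesic]
\label{lem:geod}
For every turning rule, $d(z_0,z_n)=\sum_{i<n}\ell_i$. Consequently,
$$\Bigl|D(g_0o,g_no)-\sum_{i<n}\ell_i\Bigr|\leq C_R.$$
\end{lem}
\begin{proof}
Write $\cC_0=\Cone(p,z_0)$. A turn changes neither the vertex nor the cone.
By induction and (\ref{eq:cone}), we have $\cC_i=\Cone(p,z_i)$ for all $i$.
Since $z_{i+1}\in\cC_i$, it follows that $d(p,z_{i+1})=d(p,z_i)+\ell_i$.
Hence $d(z_0,z_n)\geq\sum_{i<n}\ell_i$, and the reverse inequality is clear.
The second assertion follows from (\ref{eq:Dd}).
\end{proof}

We denote by $\bar\ell$ and $\bar v$ the almost sure limits of the averages
$\frac1n\sum_{i<n}\ell_i$ and $\frac1n\sum_{i<n}v_i$. They are the
conditional expectations of $\ell_0$ and $v_0$ with respect to the shift
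invariant events. We do not assume that the chain is ergodic.

\subsection{Straight random geodesics}

\begin{lem}[Straight geodesics have typical speed]
\label{lem:speed}
For the trivial turning rule, $N(\bar v)=\bar\ell$ almost surely. In
particular, every circulation satisfies
\begin{equation}
\label{eq:speed}
N\Bigl(\int v\,d\tau\Bigr)\leq\int\ell\,d\tau.
\end{equation}
\end{lem}
\begin{proof}
For the trivial rule, $g_n=g_0e^{v_0+\dots+v_{n-1}}$. The point $\Ga g_0$
has an absolutely continuous law, so it almost surely satisfies
Lemma~\ref{lem:shape}(ii). Combining this with Lemma~\ref{lem:geod} and
dividing by $n$, we obtain $N(\bar v)=\bar\ell$. Inequality (\ref{eq:speed})
follows from the convexity of $N$.
\end{proof}

The steps of a circulation may point in arbitrary directions. We can arrange
that they all make progress in the same root direction.

\begin{lem}[Monotone circulations]
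\label{lem:mono}
If a circulation exists, then there are a root $\al$ and a circulation for
which almost every step satisfies $v\in U_\al$ and $r(v)\geq1$.
\end{lem}
\begin{proof}
Consider the chain with the trivial rule, extended to a two-sided stationary
process. Since $N(\bar v)=\bar\ell\geq1$, there is a root $\al$ such that
$\bar v\in U_\al$ with positive probability. Hence, for some $n_0$, the
event
$$A=\{v_0+\dots+v_{n-1}\in U_\al\hbox{ and }r(v_0+\dots+v_{n-1})\geq1
\hbox{ for all }n\geq n_0\}$$
has positive probability. Add to the process an independent sequence of fair
coin tosses $\eps_i\in\{0,1\}$, and put
$$B=A\cap\{\eps_0=1,\ \eps_1=\dots=\eps_{n_0}=0\}.$$
This event has positive probability, and its first return time $\nu$ is
larger than $n_0$.

On $B$, we merge $\eta_0,\dots,\eta_{\nu-1}$ into a single step from $s_0$
to $s_\nu$, with displacement $\sum_{i<\nu}v_i$ and length
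$\sum_{i<\nu}\ell_i$. This is indeed a step, by (\ref{eq:cone}) and the
proof of Lemma~\ref{lem:geod}. Let $\tau'$ be its distribution under the
probability measure restricted to $B$. By Kac's lemma, the two marginals of
$\tau'$ agree and $\int\ell\,d\tau'<\infty$. The marginals are bounded above
by $\si$. Thus $\tau'$ is a circulation. Its displacements have the required
properties because $B\subset A$ and $\nu>n_0$.
\end{proof}

\section{Bending}
\label{sec:bend}

In this section we show:

\begin{thm}[Nonexistence of circulations]
\label{thm:nonexist}
There is no circulation, for any radius $R$.
\end{thm}

We argue by contradiction. Let $\al$ and $\tau$ be as in
Lemma~\ref{lem:mono}, with $\tau$ normalized to have mass one.

\subsection{A nontrivial turning rule}

The absolute continuity of $\si$ gives us room to turn.

\begin{lem}[Small turns]
\label{lem:rule}
There are an element $\ka\in K_\al$ which rotates $G_\al o$ by an angle in
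$(0,\pi)$, and a turning rule with values in $\{1,\ka,\ka^{-1}\}$, such that

(i) at every state, the rule chooses $1$ with probability at least
$\frac12$, and

(ii) at a $\si$-distributed state, it chooses $\ka^{\pm1}$ with positive
probability.
\end{lem}
\begin{proof}
Write $\si=\rho\,\hat m$. For some $a>0$, the set $E_0=\{\rho\geq a\}$ has
finite positive $\hat m$-measure. Right translation is continuous on
$L^1(\hat m)$. So we can choose a nontrivial rotation $\ka\in K_\al$ so
close to the identity that $E_1=E_0\cap E_0\ka^{-1}$ has positive measure.

At a state $s$, we choose $\ka$ with probability $\frac{a}{4\rho(s)}$ if
$s\in E_1$, and with probability zero otherwise. We choose $\ka^{-1}$ with
probability $\frac{a}{4\rho(s)}$ if $s\in E_1\ka$, and with probability zero
otherwise. With the remaining probability, we choose $1$. Since $E_1$ and
$E_1\ka$ are contained in $E_0$, property (i) holds.

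The turns by $\ka$ move the measure $\frac a4\hat m|_{E_1}$ to
$\frac a4\hat m|_{E_1\ka}$, and the turns by $\ka^{-1}$ move the latter
measure to the former. Therefore $\si$ is preserved. The total probability
of a turn is $\frac a2\hat m(E_1)>0$.
\end{proof}

From now on we consider the chain defined by this rule. Let $\bar\omega$ be
the almost sure limit of $\frac1n\#\{i<n:\ka_i\neq1\}$. Then
$0\leq\bar\omega\leq1$ and $\E\,\bar\omega>0$. We put
$$h_n=g_0^{-1}g_n=e^{v_0}\ka_0\cdots e^{v_{n-1}}\ka_{n-1}.$$
We will compare the expected length $\E\,\bar\ell$ with the progress of the
bent path in $X$. First we check that turning does not affect the relation
between the lengths and the displacements of the individual steps.

\begin{lem}[Lower bound for the length]
\label{lem:lower}
Almost surely, $N(\bar v)\leq\bar\ell$.
\end{lem}
\begin{proof}
The norm $N$ is the supremum of countably many linear forms. If the
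assertion fails, then there is a linear form $\phi\leq N$ such that the
shift invariant event $\{\phi(\bar v)>\bar\ell\}$ has positive probability.
By section~\ref{sec:erg}, this event agrees almost surely with
$\{s_0\in E\}$ for a Borel set $E\subset\cS$. By invariance,
$1_E(s_0)=1_E(s_1)$ almost surely.

Given $\eta_0$, we have $s_1=\partial_+\eta_0$ with probability at least
$\frac12$. It follows that $1_E\circ\partial_-=1_E\circ\partial_+$ holds
$\tau$-almost everywhere. The restriction $\tau_E$ of $\tau$ to
$\partial_-^{-1}(E)$ is therefore again a circulation. But
$$\int(\phi(v)-\ell)\,d\tau_E
=\E\bigl[(\phi(\bar v)-\bar\ell)\,1_E(s_0)\bigr]>0,$$
which contradicts (\ref{eq:speed}).
\end{proof}

\subsection{Comparison with parallel paths}

The following estimate is where higher rank enters. Although $h_n$ depends
on the point $\Ga g_0$, the bent geodesic is on average no longer than it
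would be if the two were independent.

\begin{prop}[Upper bound for the length]
\label{prop:upper}
For every $n\geq1$, we have $n\,\E\,\bar\ell\leq\E\,\Phi(h_n)$.
\end{prop}
\begin{proof}
Choose a nonzero $H\in\ker\al$, and let $w=e^{sH}$ for some $s\in\R$. The
element $w$ commutes with $e^{\fa}$ and with $K_\al$, and hence with all
increments $g_i^{-1}g_j$ of the chain. For $j\geq1$, we connect $g_0o$ to
$g_{jn}o$ through the points $g_{in}wo$, $0\leq i\leq j$. The triangle
inequality gives
$$D(g_0o,g_{jn}o)\leq2\max_YD_w+\sum_{i<j}D\bigl(g_{in}wo,\,g_{(i+1)n}wo\bigr).$$
Put $h=g_{in}^{-1}g_{(i+1)n}$. Since $g_{(i+1)n}w=g_{in}wh$, the $i$-th
summand equals $D_h(\Ga g_{in}w)$. By stationarity, it has the same
distribution as $D_{h_n}(y_0w)$, where $y_0=\Ga g_0$. We take expectations,
use Lemma~\ref{lem:geod}, divide by $j$ and let $j\to\infty$. This yields
$$n\,\E\,\bar\ell\leq\E\,D_{h_n}(y_0e^{sH})\qquad\hbox{for all }s\in\R.$$

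Now we average over $s\in[0,S]$. The law of $y_0$ is absolutely continuous,
so $y_0$ is almost surely $H$-generic. Since (\ref{eq:generic}) holds for
all continuous functions simultaneously, we may apply it to the random
function $D_{h_n}$. Thus, almost surely,
$$\frac1S\int_0^SD_{h_n}(y_0e^{sH})\,ds\longrightarrow\Phi(h_n)
\qquad\hbox{as }S\to\infty.$$
By (\ref{eq:sub}), these averages are bounded by the integrable random
variable $C+C\sum_{i<n}\|v_i\|$. The assertion follows by dominated
convergence.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
Write $v_i=v_i'+r_iu_\al$. Since $\exp(\ker\al)$ commutes with $G_\al$, we
have
$$h_n=e^{v_0'+\dots+v_{n-1}'}\,b_n,\qquad
b_n=e^{r_0u_\al}\ka_0\cdots e^{r_{n-1}u_\al}\ka_{n-1}\in G_\al.$$
By (\ref{eq:kak}) and the bi-$K$-invariance of $\Phi$,
$$\Phi(h_n)=\Phi\bigl(\exp(v_0'+\dots+v_{n-1}'+d_X(o,b_no)\,u_\al)\bigr).$$
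All $r_i$ are at least one. So Lemma~\ref{lem:corner} provides a constant
$\de\in(0,1]$ such that, almost surely,
$$\limsup_{n\to\infty}\frac1n\,d_X(o,b_no)\leq r(\bar v)-\de\bar\omega.$$
The right-hand side is nonnegative, because $r(\bar v)\geq1$. With
Lemmas~\ref{lem:shape}(i) and~\ref{lem:strict}(i), we conclude that
$$\limsup_{n\to\infty}\frac1n\,\Phi(h_n)\leq N(\bar v-\de\bar\omega\,u_\al).$$
The random variables $\frac1n\Phi(h_n)$ are uniformly integrable. Indeed,
they are bounded by $C+\frac Cn\sum_{i<n}\|v_i\|$, which converges in $L^1$.
Proposition~\ref{prop:upper} and Fatou's lemma therefore give
\begin{equation}
\label{eq:final}
\E\,\bar\ell\leq\E\,N(\bar v-\de\bar\omega\,u_\al).
\end{equation}

On the other hand, $r_0-\|v_0'\|>0$ almost surely. Taking the conditional
expectation with respect to the invariant events, we see that
$\bar v\in U_\al$ almost surely. Lemma~\ref{lem:strict}(ii) then shows that
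$$N(\bar v-\de\bar\omega\,u_\al)\leq N(\bar v),$$
with strict inequality on the event $\{\bar\omega>0\}$. This event has
positive probability. Together with Lemma~\ref{lem:lower}, we obtain
$$\E\,N(\bar v-\de\bar\omega\,u_\al)<\E\,N(\bar v)\leq\E\,\bar\ell,$$
contradicting (\ref{eq:final}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Ga$ acted geometrically on a connected locally finite graph with the
FFTP, then Theorem~\ref{thm:exist} would provide a circulation. This is
excluded by Theorem~\ref{thm:nonexist}.
\end{proof}

\begin{rem}
One can see where the argument breaks down for the lattices from the
introduction which do act on graphs with the FFTP. In rank one,
$\ker\al=0$, and there are no parallel paths. For a product of two rank one
lattices, the flow along $\ker\al$ is not ergodic. Over a $p$-adic field, an
element of $K$ close to the identity fixes a ball in the building, so a
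small turn does not create a corner.
\end{rem}

\end{document}
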